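\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\def\R{{\mathbb R}} \def\C{{\mathbb C}} \def\Z{{\mathbb Z}}
\def\e{\varepsilon} \def\l{\lambda}
\def\cT{{\mathcal T}} \def\cO{{\mathcal O}} \def\cL{{\mathcal L}}
\def\vv{{\mathbf v}}
\def\ip#1{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Energy bounds genus in mapping tori]{Energy bounds the genus of
  pseudoholomorphic curves in mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study pseudoholomorphic curves in $\R\times Y$, where $Y$ is the
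  mapping torus of a symplectomorphism of a closed manifold of any
  dimension. When there are finitely many points of period at most
  $d$, we prove that the genus and the number of double points of a
  simple curve of degree $d$ are bounded in terms of its energy. The
  almost complex structure need not be generic. Such bounds were
  known for closed curves and in dimension four. We also prove a
  linear bound for the curves of higher-dimensional Heegaard Floer
  homology.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the main results}

Let $(W,\omega)$ be a closed symplectic manifold and $\phi$ a
symplectomorphism of $W$. We work in the manifold
\begin{equation}
  X=\R\times Y,\qquad Y=(\R\times W)/\big((t+1,x)\sim(t,\phi(x))\big).
\end{equation}
It has a projection $\pi$ to the cylinder $Z=\R\times S^1$, where
$S^1=\R/\Z$, with complex coordinate $z=s+it$. Fix a smooth family
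$J_t$ of $\omega$-compatible almost complex structures with
$J_{t+1}=\phi^*J_t$. Then $J=i\oplus J_t$ and $\omega$ descend to $X$.

A \emph{multisection} of degree $d$ is a $J$-holomorphic map
$u:\Sigma\to X$ from a Riemann surface, possibly disconnected, such
that $\pi\circ u$ is a proper branched covering of degree $d$. Its
\emph{energy} is $E(u)=\int u^*\omega$. It is \emph{simple} if it is
injective outside a closed discrete subset of $\Sigma$. We write $b(u)$
for the total ramification of $\pi\circ u$, and $\delta(u)$ for the
number of unordered pairs of distinct points with the same image under
$u$.

\begin{Thm}\label{thm:main}
  Suppose that $\phi^q$ has finitely many fixed points for
  $q=1,\ldots,d$. Then for every $E$ there is a constant
  $C=C(\omega,\phi,J,d,E)$ such that every simple multisection $u$ of
  degree $d$ and energy at most $E$ satisfies
  \begin{equation}
    b(u)+2\delta(u)\le C.
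  \end{equation}
\end{Thm}

If $\Sigma$ is connected, it follows from the Riemann-Hurwitz formula
that $\Sigma$ is a surface of genus at most $C/2$ with at most $2d$
punctures. Thus the bound on the topology which is assumed in the
compactness theorem of symplectic field theory \cite{behwz} is
automatic for these curves. Simplicity is necessary, since the cylinder
over a periodic orbit has double covers of every genus, all of energy
zero.

Our second result concerns curves with boundary. Let $B$ be a compact
connected Riemann surface with non-empty boundary, from which finitely
many boundary points are removed. Identify its ends with half-strips,
with coordinates $s$ and $t\in[0,1]$. Let $(W,\omega)$ be any
symplectic manifold with a Riemannian metric. Let $J$ be an almost
complex structure on $B\times W$ which makes the projection to $B$
holomorphic, is tamed by $\omega$ on the fibers, and has the form
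$i\oplus J_t$ over each end. Multisections are defined as above.

\begin{Thm}\label{thm:boundary}
  Let $K\subset W$ be compact, $r>0$ and $d\ge1$. There is a constant
  $C$ with the following property. Let $u:\Sigma\to B\times K$ be a
  multisection of degree $d$ and finite energy, whose $d$ values over
  each point of $\partial B$ are at mutual distance at least $r$. Then
  \begin{equation}
    b(u)+2\delta(u)\le C\,(1+|E(u)|).
  \end{equation}
\end{Thm}

This boundary condition is met in the higher-dimensional Heegaard Floer
homology of Colin, Honda and Tian \cite{cht}, which is modeled on
\cite{lipshitz}.

\begin{Cor}\label{cor:hf}
  Let $W$ be the completion of a Liouville domain, and let $J_t$,
  $t\in[0,1]$, be compatible almost complex structures which are
  independent of $t$ and of contact type at infinity. Let
  $(L_1,\ldots,L_d)$ and $(L'_1,\ldots,L'_d)$ be two tuples, each
  consisting of pairwise disjoint closed exact Lagrangians. Consider
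  the multisections of $\R\times[0,1]\times W$ of degree $d$ and finite
  energy with one sheet on each $L_j$ over $t=0$ and one sheet on each
  $L'_j$ over $t=1$. Their Euler characteristics form a finite set.
\end{Cor}

The differential in \cite{cht} counts such curves, and records the
Euler characteristic in the exponent of a formal variable $\hbar$. For
$J_t$ as above, Corollary~\ref{cor:hf} shows that only finitely many
powers of $\hbar$ occur.

\subsection{Background}

Castelnuovo bounded the genus of a projective curve in terms of its
degree. In \cite{dw} Doan and Walpuski asked for an analog in almost
complex geometry: does an energy bound imply a genus bound for simple
pseudoholomorphic curves? In dimension four the adjunction formula
controls the genus of a closed curve. They obtained a bound for
Calabi-Yau classes in dimension six under a rigidity assumption on $J$,
which holds generically. The lack of a bound in families was a central
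difficulty in the proof of the Gopakumar-Vafa finiteness conjecture
\cite{diw}. For closed curves the question was recently settled by
Zhang \cite{zhang} (see also \cite{zhang2}). He proved that in a
compact almost Hermitian manifold the genus is at most quadratic in the
area.

The curves of Floer theory are not closed, and their area is infinite.
When $\dim X=4$, Hutchings \cite{hutchings} controls their genus in
terms of the asymptotic orbits and the relative homology class, using a
relative adjunction formula and bounds for the writhe of the ends. This
is a basic ingredient of periodic Floer homology and embedded contact
homology. In higher dimension the ends are no longer braids, and both
tools are lost. For nondegenerate orbits, the asymptotic formulas of
\cite{hwz,siefring} show that an individual simple punctured curve has
finitely many double points, but they give no uniform estimate. To our
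knowledge, Theorem~\ref{thm:main} is the first genus bound for
punctured curves in dimension greater than four that holds without a
genericity or integrability assumption. It answers the question of
\cite{dw} for mapping tori with isolated periodic orbits. We do not
treat symplectizations of contact manifolds; see~\S\ref{sec:concluding}.

\subsection{Overview of the proof}

\subsubsection{Separation potentials}
Branch points and double points are zeros of the difference $v$ between
two sheets of $u$. They cannot be counted locally: the curves
$w^2=\e f(z)$ over a disc have arbitrarily small energy and arbitrarily
many branch points. We order the $m=d(d-1)$ values of $\log|v|$ over a
point of the base as $\ell_1\ge\cdots\ge\ell_m$. Each partial sum
$\ell_1+\cdots+\ell_k$ is subharmonic up to an error controlled by the
area. The computation behind this uses an angular form around the
diagonal, as does the proof in \cite{zhang}. It suffices for
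Theorem~\ref{thm:boundary}, where the sheets can approach each other
only over a set of bounded area.

\subsubsection{Long necks}
In Theorem~\ref{thm:main} several sheets may follow one periodic orbit
along an arbitrarily long neck, and the error grows with its length. On
a neck $v$ nearly solves a linear equation with a self-adjoint
asymptotic operator. For such equations the logarithm of the $L^2$-norm
is convex, an idea which goes back to Agmon and Nirenberg \cite{an}
and, for multivalued functions, to Almgren \cite{almgren}. As in
Simon's three-annulus arguments \cite{simon}, we apply this convexity
at growth rates outside the spectrum. We also need it at rates tending
to infinity. For this we multiply by $e^{-2\pi jz}$, which replaces the
operator by its complex-linear part as $j\to\infty$.

\subsubsection{The inductive scheme}
The $L^2$-norm sees only the largest values of $v$, so we treat
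$\ell_1,\ldots,\ell_m$ in turn. Suppose the first $k$ of them are
asymptotically linear in $s$ away from boundedly many marked circles. A
maximum argument on the whole cylinder bounds the slope of
$\ell_{k+1}$. This slope is an eigenvalue and can only increase between
the marked circles, so it changes a bounded number of times. We mark
those places too. After $m$ steps all zeros of $v$ lie near the marked
circles, where Jensen's formula counts them.

\subsection{Contents of this paper}

In~\S\ref{sec:potentials} we construct the separation potentials.
In~\S\ref{sec:small} we study regions of small energy and prove a
three-circles inequality. In~\S\ref{sec:linear} we describe multivalued
solutions of the linearized equation. The induction is carried out
in~\S\ref{sec:induction} and the main results are deduced
in~\S\ref{sec:proofs}. We close in~\S\ref{sec:concluding} with some
questions that remain open.

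\section{Pairs of sheets and separation potentials}
\label{sec:potentials}

In this section $\pi:X\to B$ is either $\R\times Y\to Z$ or the
fibration of Theorem~\ref{thm:boundary}. In the second case only points
of $B\times K$ are considered. Fix a conformal metric on $B$, a
Hermitian metric on $X$, and a unitary connection on $V=\ker d\pi$. We
take them invariant under $s$-translations on $Z$, respectively on the
ends of $B$, and there the metric on the base is $ds^2+dt^2$. On the
fibers of $\R\times Y$ we use $\omega(\cdot,J_t\cdot)$. By compactness
modulo translations, all local estimates are uniform. The letters $C,c$
denote positive constants which do not depend on $u$. Both theorems are
trivial for $d=1$, so let $d\ge2$.

\subsection{The difference section}

The fiber square $X\times_BX$ is an almost complex submanifold of
$X\times X$. Fix a small $r_0>0$, below the injectivity radius of the
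fibers. Let $\chi$ be a smooth cutoff function of the fiberwise
distance, with $\chi=1$ for $\dist(y,y')\le r_0/2$ and $\chi=0$ for
$\dist(y,y')\ge r_0$. Using the fiberwise exponential map, set
\begin{equation}
  \vv(y,y')=\big(\chi\exp_y^{-1}y',\,1-\chi\big)\in V_y\oplus\C.
\end{equation}
This is a bounded smooth section, and $|\vv|$ is comparable to
$\min(\dist(y,y'),1)$. The summand $\C$ carries the trivial connection.

\begin{Lem}\label{lem:dbar}
  The complex-antilinear part of $\nabla\vv$ has norm at most $C|\vv|$.
\end{Lem}
\begin{proof}
  At a point of the diagonal, $\nabla\vv$ sends a tangent vector
  $(\xi,\xi')$ to $(\xi'-\xi,0)$. This map is complex-linear, so the
  antilinear part is a smooth tensor vanishing on the diagonal.
\end{proof}

Let $\Pi$ be the normalization of $\Sigma\times_B\Sigma$ with the
diagonal copy of $\Sigma$ removed. It is a branched covering of $B$ of
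degree $m=d(d-1)$, with a pseudoholomorphic map to $X\times_BX$. Denote
by $v$ the pullback of $\vv$ to $\Pi$.

\begin{Lem}\label{lem:zeros}
  The section $v$ has at least $b(u)+2\delta(u)$ zeros.
\end{Lem}
\begin{proof}
  Near a point $\zeta=0$ of ramification index $q$, the fiber product
  is $\{\zeta'^q=\zeta^q\}$. It has $q-1$ branches besides the
  diagonal, and $v$ vanishes at the origin of each. Every ordered pair
  of distinct points with the same image gives a further zero.
\end{proof}

From now on we assume that the zeros of $v$ are isolated. This is the
case if $u$ is simple.

\subsection{The potentials}

Let $\ell_1(z)\ge\cdots\ge\ell_m(z)$ be the values of $\log|v|$ over
$z\in B$, listed with multiplicity. The functions $e^{\ell_j}$ are
continuous and bounded. Put $\Phi_0=0$ and
\begin{equation}
  \Phi_k=\frac12\log\sum_{|A|=k}\ \prod_{j\in A}e^{2\ell_j},
  \qquad A\subset\{1,\ldots,m\}.
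\end{equation}
Then
\begin{equation}\label{eq:Phi-ell}
  0\le\Phi_k-(\ell_1+\cdots+\ell_k)\le C.
\end{equation}
Let $u_1,\ldots,u_d$ be the local branches of $u$ over $B$, and set
$a=(1+\sum|du_j|^2)^{1/2}$. Near a branch value $z_0$ we have
$a=O(|z-z_0|^{1/d-1})$, with a constant depending on $u$. Thus
$a\in L^p_{\mathrm{loc}}$ for some $p>2$.

\begin{Prop}\label{prop:subharmonic}
  There are vector fields $\Theta_k$ on $B$ with $|\Theta_k|\le Ca$
  such that
  \begin{equation}
    \mu_k:=\Delta\Phi_k-\Div\Theta_k+Ca^2
  \end{equation}
  is a non-negative measure in the interior of $B$. The mass
  $\mu_m(\{z\})$ is at least $2\pi$ times the number of zeros of $v$
  over $z$. On an open set over which the sheets of $u$ are at mutual
  distance greater than $r_0$, both $\Phi_m$ and $\Theta_m$ vanish.
\end{Prop}
\begin{proof}
  We first work in a conformal coordinate, off the discrete set of
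  branch values and projections of zeros of $v$. Let $v_1,\ldots,v_m$
  be the branches of $v$, and
  $\sigma=\bigoplus_{|A|=k}\bigotimes_{j\in A}v_j$, so that
  $\Phi_k=\log|\sigma|$. The curvature $F$ of the bundle containing
  $\sigma$ is $O(a^2)$. Write
  \[
    \nu=\sigma/|\sigma|,\qquad \xi=\nabla_s\sigma/|\sigma|,\qquad
    \xi'=\nabla_t\sigma/|\sigma|.
  \]
  Lemma~\ref{lem:dbar} and the Leibniz rule give $|\xi+i\xi'|\le Ca$.
  Let $\ip{\cdot,\cdot}$ be the real inner product, and let $\perp$
  denote projection to the complex orthogonal complement of $\nu$. The
  angular form $\alpha=\ip{i\nu,\nabla\nu}$ satisfies
  \begin{align*}
    \partial_s\alpha_t-\partial_t\alpha_s
    &=2\ip{i\xi^\perp,\xi'^\perp}+\ip{i\nu,F\nu}\\
    &=|\xi^\perp|^2+|\xi'^\perp|^2-|(\xi+i\xi')^\perp|^2+\ip{i\nu,F\nu}
      \ge-Ca^2.
  \end{align*}
  Moreover
  \[
    \partial_s\Phi_k-\alpha_t=\ip{\nu,\xi+i\xi'},\qquad
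    \partial_t\Phi_k+\alpha_s=\ip{i\nu,\xi+i\xi'}.
  \]
  These are the components of a one-form which is independent of the
  coordinate and of the numbering of the branches. Let $\Theta_k$ be
  the dual vector field. Then $\mu_k\ge0$ off the discrete set.

  Since $a\in L^p_{\mathrm{loc}}$ with $p>2$, convolution with the
  logarithmic kernel gives locally a continuous solution of
  $\Delta U=\Div\Theta_k-Ca^2$. The function $\Phi_k-U$ is locally
  bounded above and subharmonic off a discrete set, hence subharmonic.
  This proves $\mu_k\ge0$.

  At a zero of $v$ over $z_0$ where $\Pi$ has ramification index $q$,
  there are $q$ branches of size $O(|z-z_0|^{1/q})$. So each zero
  contributes at most $\log|z-z_0|+O(1)$ to $\Phi_m$, which gives the
  estimate for the atoms. Finally, where the sheets are separated, $v$
  is the parallel section $(0,1)$.
\end{proof}

\section{Regions of small energy}
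\label{sec:small}

In this section $X=\R\times Y$, the map $\phi$ is as in
Theorem~\ref{thm:main}, and $u$ is a simple multisection of degree $d$
and energy at most $E$. Constants may depend on $E$. Locally the sheets
are maps $x_j$ to $W$ with $\partial_sx_j+J_t\partial_tx_j=0$. The
energy density is $\mathsf e=\sum|\partial_sx_j|^2$, and
$a^2\le C(1+\mathsf e)$. For an interval $I$ we write $E(I)$ for the
integral of $\mathsf e$ over $I\times S^1$.

\subsection{Proximity to periodic orbits}

Let $P\subset W$ be the finite set of points of period at most $d$, and
let $\Gamma\subset Y$ be the image of $\R\times P$. Denote by $\eta(z)$
the largest fiberwise distance from a value of $u$ over $z$ to
$\Gamma$.

\begin{Lem}\label{lem:near}
  For every $\rho>0$ there is $\e>0$ such that $E([s-2,s+2])\le\e$
  implies $\eta<\rho$ on $[s-1,s+1]\times S^1$.
\end{Lem}
\begin{proof}
  Choose $s_-\in[s-2,s-1]$, $s_+\in[s+1,s+2]$ and $t_0\in[0,1]$ so that
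  the sides of the rectangle $R=[s_-,s_+]\times[t_0,t_0+1]$ avoid the
  branch values, and the integral of $\mathsf e$ along each side is
  $O(\e)$. Over $R$ the multisection is a map $x:\Sigma_R\to W$, and
  each lift of a side has an image of length $O(\sqrt\e)$. The lifts of
  the circle $\{s_\pm\}\times S^1$ close up after $q\le d$ turns, so
  their points are moved by $O(\sqrt\e)$ under the corresponding
  $\phi^q$. By compactness, $x(\partial\Sigma_R)$ lies in any
  prescribed neighborhood of $P$ once $\e$ is small.

  If the conclusion fails, some point of $x(\Sigma_R)$ is therefore the
  center of a Darboux ball of radius $r_1=r_1(\rho)$ which misses
  $x(\partial\Sigma_R)$. We now use the usual monotonicity argument
  (cf.~\cite{sikorav}). Let $A(r)$ be the integral of $x^*\omega$ over
  the preimage of the concentric ball of radius $r$, and $L(r)$ the
  length of the image of the boundary of this preimage. We have
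  $x^*\omega\ge c|dx|^2\,ds\wedge dt$. Since every component of
  $\Sigma_R$ has boundary, $A(r)>0$ for $r>0$. For almost every
  $r<r_1$, Stokes' theorem and the isoperimetric inequality give
  $A\le L^2$, and the coarea formula gives $L\le CA'$. Hence
  $A(r_1)\ge cr_1^2$, which is impossible for small $\e$.
\end{proof}

We take $r_0$ smaller than half the fiberwise distance between any two
distinct points of $\Gamma$. Fix $\rho_0<r_0/4$ so small that the
fiberwise $\rho_0$-neighborhood $T$ of $\Gamma$ is tubular, and that for
$t\in[-1,2]$ its fibers lie in fixed disjoint Darboux balls around the
points of $P$. Let $\e_0$ correspond to $\rho_0$ in
Lemma~\ref{lem:near}.

\begin{Def}
  A number $s$ is \emph{good} if $E([s-2,s+2])\le\e_0$, and \emph{bad}
  otherwise.
\end{Def}

The good numbers form a closed set. The bad ones lie within distance
$4$ of a set of at most $E/\e_0$ points. Thus there is a constant $L_0$
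such that every interval of length $L_0$ contains a closed unit
interval of good numbers.

\begin{Lem}\label{lem:morrey}
  There is $\gamma\in(0,1]$ such that for good $s$, for
  $z\in\{s\}\times S^1$ and for $\rho\le1/4$,
  \begin{equation}
    \int_{D(z,\rho)}\mathsf e\le C\rho^\gamma.
  \end{equation}
\end{Lem}
\begin{proof}
  Denote the integral by $I(\rho)$. Over the disc the curve lies in the
  Darboux balls. So $I(\rho)$ is at most a constant times the square of
  the total length of the boundary loops. By Cauchy-Schwarz,
  $I\le C\rho I'$ for almost every $\rho$. Thus $\rho^{-1/C}I$ is
  non-decreasing.
\end{proof}

\begin{Lem}\label{lem:deep}
  Let $u_n$ be a sequence of such multisections, and suppose the
  distance from $s_n$ to the bad numbers of $u_n$ tends to infinity.
  Then for every $R$ the energy over $[s_n-R,s_n+R]\times S^1$ tends to
  zero, and $\eta\to0$ uniformly on this set.
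\end{Lem}
\begin{proof}
  On $T$ we have $\omega=d\theta$, where $\theta$ vanishes at the
  points of $\Gamma$. The total energy is bounded. So on each side of
  $[s_n-R,s_n+R]$, within the interval of good numbers containing
  $s_n$, there is an interval of length $4$ whose energy tends to zero.
  By Lemma~\ref{lem:near} it contains a circle, free of branch values,
  on which $\eta\to0$ and $\int\mathsf e\,dt\to0$. The integrals of
  $\theta$ over the lifts of these two circles tend to zero. By Stokes'
  theorem, so does the energy between them. The claim on $\eta$ follows
  from Lemma~\ref{lem:near}, since $R$ is arbitrary.
\end{proof}

\subsection{The linear model}

\begin{Lem}\label{lem:model}
  There is a smooth loop $S(t)$ of symmetric real-linear endomorphisms
  of some $\C^N$, independent of $u$, with the following property. Over
  the set $\{\eta<\rho_0\}$, the section $v$ can be identified with a
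  smooth map to $\C^N$ of the same norm, and off the branch points
  \begin{equation}\label{eq:model}
    |\partial_sv+i\partial_tv+S(t)v|\le C(\sqrt{\mathsf e}+\eta)\,|v|.
  \end{equation}
\end{Lem}
\begin{proof}
  Consider the Hermitian bundle over $S^1$ whose fiber at $t$ is the sum
  of $\C$ and of the spaces $V_y$, for $y\in\Gamma$ lying over $t$. If
  two sheets $x,x'$ are near different points of $\Gamma$, then
  $v=(0,1)$, and we place it in the summand $\C$. Suppose they are near
  the same point $(t,p)$, $p\in P$. Let $\Psi(t,x):T_xW\to T_pW$ be
  unitary parallel transport along the fiberwise geodesic. We identify
  $v$ with
  \[
    f(t,x,x')=\Psi(t,x)\exp_x^{-1}x'\in T_pW.
  \]
  The differential of $f$ in $(x,x')$ is complex-linear when $x=x'$.
  The partial derivative $\partial_tf$ vanishes when $x=x'$. Its
  derivative in $x'$ there is $\partial_t\Psi(t,x)$, which vanishes at
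  $x=p$. Therefore
  \[
    |\partial_sv+J_t(p)\partial_tv|\le C(\sqrt{\mathsf e}+\eta)\,|v|.
  \]
  The operator $J_t(p)\partial_t$ on $V|_\Gamma$ is symmetric in $L^2$,
  because $\ip{\xi,J_t\partial_t\xi'}=-\omega(\xi,\partial_t\xi')$ and
  $d\phi$ is symplectic. Extend it by $i\partial_t$ on the summand $\C$.
  In a unitary trivialization it takes the form $i\partial_t+S(t)$, with
  $S(t)$ symmetric.
\end{proof}

\subsection{Three circles}

Set $M_k(s)=\max_t\Phi_k(s,t)$. This function is finite and continuous.

\begin{Prop}\label{prop:circles}
  Let $s_1<s_2<s_3$ be good, with $s_3-s_1\le L$. Then
  \begin{equation}\label{eq:circles}
    M_k(s_2)\le\frac{s_3-s_2}{s_3-s_1}M_k(s_1)
    +\frac{s_2-s_1}{s_3-s_1}M_k(s_3)+C_L.
  \end{equation}
  Suppose in addition that $s_2\in[s_1+1,s_3-1]$, and that $M_m(s_1)$
  and $M_m(s_3)$ are at most $M_m(s_2)+A$ with $A\ge0$. Then $v$ has at
  most $C_L(1+A)$ zeros over $[s_1+1,s_3-1]\times S^1$.
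\end{Prop}
\begin{proof}
  Let $\mathbf 1$ be the indicator function of
  $[s_1-1,s_3+1]\times S^1$. Let $U$ be the convolution of
  $\Div(\mathbf 1\Theta_k)-C\mathbf 1a^2$ with the fundamental solution
  $\frac1{2\pi}\log|e^{2\pi z}-1|$. We claim that $|U(z)|\le C_L$ for
  $z$ on the three circles. Indeed, the complement of $D(z,1/4)$
  contributes at most $C_L\int\mathbf 1a^2$. By Lemma~\ref{lem:morrey}
  and Cauchy-Schwarz, the dyadic annulus of radius $\rho$ around $z$
  contributes $O(\rho^\gamma|\log\rho|+\rho^{\gamma/2})$, and these
  terms are summable.

  The function $\Phi_k-U$ is subharmonic near $[s_1,s_3]\times S^1$,
  with Laplacian $\mu_k$. The maximum principle
  gives~\eqref{eq:circles}. For the second claim, $\Phi_m-U-M_m(s_2)$ is
  at most $A+C_L$ on this annulus, and at least $-C_L$ at some point
  $z_2$ of the middle circle. The positive Green function of the
  annulus with pole $z_2$ is at least $c_L$ on
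  $[s_1+1,s_3-1]\times S^1$. The Poisson-Jensen formula now bounds the
  $\mu_m$-measure of this set, and Proposition~\ref{prop:subharmonic}
  bounds the number of zeros.
\end{proof}

\section{Multivalued solutions of the linearized equation}
\label{sec:linear}

Let $S$ be a smooth loop of symmetric endomorphisms of $\C^N$. We denote
by $\Spec S$ the set of $\l\in\R$ for which $\xi'=i(\l+S)\xi$ has a
non-zero solution of period $m!$. It is the spectrum of the self-adjoint
elliptic operator $-(i\partial_t+S)$ on $\R/m!\Z$, so it is closed and
discrete. Integrals over branched coverings of $Z$ are taken with
respect to the pullback of $ds\wedge dt$.

\begin{Def}\label{def:approx}
  An \emph{approximate solution} for $S$ is a sequence of smooth maps
  $w_n$ to $\C^N$, defined on branched coverings of
  $(-L_n,L_n)\times S^1$ of a fixed degree $Q\le m$, where
  $L_n\to\infty$. We require that the $w_n$ be uniformly bounded over
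  each compact set for large $n$, and that
  \begin{equation}
    |\partial_sw_n+i\partial_tw_n+S_n(t)w_n|\le\kappa_n(z)|w_n|.
  \end{equation}
  Here the $S_n$ are uniformly bounded smooth loops of symmetric
  endomorphisms converging weakly to $S$. The functions $\kappa_n$ tend
  to zero in $L^2_{\mathrm{loc}}$, and
  $\int_{D(z,\rho)}\kappa_n^2\le C\rho^\gamma$ for all discs of radius
  $\rho\le1/4$ in their domain.
\end{Def}

We regard each $w_n$ as a map to the space $\Sym^Q\C^N$ of unordered
$Q$-tuples. The \emph{ordered norms} of such a map are the norms of its
$Q$ values, arranged in decreasing order. We call the map \emph{pure of
exponent $\l$} if each ordered norm is either identically zero or of the
form $e^{\l s+f(t)}$, with $f:S^1\to\R$ continuous.

\begin{Prop}\label{prop:limit}
  An approximate solution has a subsequence converging locally
  uniformly to a continuous map $w:Z\to\Sym^Q\C^N$. Let
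  $H(s)=\int\sum|w|^2\,dt$, the sum being over the $Q$ values. Then
  $e^{-2\l s}H(s)$ is convex for every $\l\in\R$. If this function is
  bounded and $w\not\equiv0$, then $\l\in\Spec S$ and $w$ is pure of
  exponent $\l$.
\end{Prop}
\begin{proof}
  Put $f_n=\partial_sw_n+i\partial_tw_n+S_nw_n$, so that $f_n\to0$ in
  $L^2_{\mathrm{loc}}$. The one-form
  $\beta=\ip{w_n,i\,dw_n}+\ip{w_n,S_nw_n}\,dt$ is smooth on the
  covering. Since $S_n$ is symmetric,
  $d\beta=2\ip{\partial_sw_n,f_n-\partial_sw_n}\,ds\wedge dt$. For a test
  function $\psi(s)$, Stokes' theorem applied to $\psi\beta$ and to
  $\psi'|w_n|^2dt$ gives
  \begin{equation}\label{eq:energy}
    \int\psi''|w_n|^2=4\int\psi|\partial_sw_n|^2
    -4\int\psi\ip{\partial_sw_n,f_n}-2\int\psi'\ip{w_n,f_n}.
  \end{equation}
  It follows that $dw_n$ is bounded in $L^2_{\mathrm{loc}}$.

  We prove equicontinuity as one does for multivalued Dirichlet
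  minimizers \cite{almgren,ds}. Let $I(\rho)$ be the Dirichlet integral
  of $w_n$ over $D(z,\rho)$, with $z$ in a compact set. We have
  \[
    |dw_n|^2=|\partial_sw_n+i\partial_tw_n|^2
    +2\ip{i\partial_sw_n,\partial_tw_n}.
  \]
  The integral of the first term is $O(\rho^\gamma)$. The second is a
  symplectic area, and the isoperimetric inequality bounds it by
  $C\rho I'$. Thus $I\le C\rho^\gamma+\rho I'/\gamma'$ for some
  $0<\gamma'<\gamma$. Integrating the derivative of $\rho^{-\gamma'}I$
  from $\rho$ to $1/4$ gives $I\le C\rho^{\gamma'}$. For any real
  polynomial $g$, Morrey's Dirichlet growth theorem
  \cite[Theorem~7.19]{gt} now shows that the single-valued functions
  $\sum g(w_n)$ are locally uniformly H\"older. Finitely many such sums
  separate the points of $\Sym^Q\C^N$, so a subsequence converges.

  Apply~\eqref{eq:energy} to $e^{-\l s}w_n$, with $S_n+\l$ in place of
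  $S_n$. In the limit,
  \[
    \int\psi''e^{-2\l s}H\,ds
    =4\lim\int\psi\,e^{-2\l s}|\partial_sw_n-\l w_n|^2.
  \]
  This proves convexity. If $e^{-2\l s}H$ is bounded then it is
  constant. In that case $\partial_sw_n-\l w_n\to0$, and hence
  $\partial_tw_n-i(\l+S_n)w_n\to0$, in $L^2_{\mathrm{loc}}$.

  Let $\Xi'=i(\l+S)\Xi$ with $\Xi(0)=1$, and consider the functions
  $\sum g(e^{-\l s}\Xi(t)^{-1}w_n)$ on the universal cover of $Z$.
  Their $s$-derivatives tend to zero in $L^2_{\mathrm{loc}}$. So do
  their $t$-derivatives, up to a term which is linear in $S_n-S$ with
  locally uniformly convergent coefficients. That term tends weakly to
  zero. Therefore the tuple $e^{-\l s}\Xi(t)^{-1}w(s,t)$ is constant,
  and $w$ is pure. By periodicity $\Xi(1)$ permutes the values of
  $w(0,0)$. So $\Xi(m!)$ fixes a non-zero vector, and $\l\in\Spec S$.
\end{proof}

\begin{Cor}\label{cor:slopes}
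  Let $w$ be such a limit, and let $h(s)$ be the logarithm of its
  largest norm on $\{s\}\times S^1$. Suppose that $h$ is finite and
  $|h(s)-h(s')|\le\Lambda(1+|s-s'|)$. Then the limits
  $\l_\pm=\lim_{s\to\pm\infty}h(s)/s$ exist, belong to $\Spec S$, and
  satisfy $\l_-\le\l_+$. If they are equal then $w$ is pure.
\end{Cor}
\begin{proof}
  Let $s_j$ be any sequence of real numbers. If $n_j$ grows fast enough,
  the maps $e^{-h(s_j)}w_{n_j}(s_j+s,t)$ form an approximate solution.
  Hence a subsequence of $e^{-h(s_j)}w(s_j+s,t)$ converges to a map to
  which Proposition~\ref{prop:limit} applies, and whose largest norm on
  the circle $s=0$ is $1$. As $s_j$ was arbitrary, $H\ge ce^{2h}$. Thus
  $\log H=2h+O(1)$.

  Convexity of $e^{-2\l s}H$ for all $\l$ implies that $\log H$ is
  convex. Let $2\l_-\le2\l_+$ be its asymptotic slopes. Taking
  $s_j\to\pm\infty$ gives non-zero limits whose function $H$ is a
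  multiple of $e^{2\l_\pm s}$, so $\l_\pm\in\Spec S$. If $\l_-=\l_+$ then
  $\log H$ is affine, and $w$ is pure.
\end{proof}

\section{Resolving the sheets}
\label{sec:induction}

Fix a sequence $u_n$ of simple multisections as in~\S\ref{sec:small}. We
usually omit $n$ from the notation for $v$, $\ell_j$ and $M_k$, and we
set $h_j(s)=\max_t\ell_j(s,t)$. The loop $S$ is that of
Lemma~\ref{lem:model}.

\begin{Def}
  A \emph{marking} is a sequence of non-empty finite sets
  $\cT_n\subset\R$ of bounded cardinality, such that every bad number
  of $u_n$ is within distance $4$ of $\cT_n$. A sequence $s_n$, defined
  for infinitely many $n$, is \emph{deep} if
  $\dist(s_n,\cT_n)\to\infty$.
\end{Def}

Around a deep sequence, the coefficient on the right
of~\eqref{eq:model} satisfies the conditions on $\kappa_n$ in
Definition~\ref{def:approx}, by Lemmas~\ref{lem:morrey}
and~\ref{lem:deep}. We will also use the following remark. If
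$\ell_k>\ell_{k+1}$ on an annulus, then the points of $\Pi$ carrying the
$m-k$ smallest values form an open and closed subset of its preimage.
They therefore form a branched covering of degree $m-k$.

\begin{Prop}\label{prop:induction}
  Let $0\le k\le m$. After passing to a subsequence, there is a marking
  for which the following hold.
  \begin{itemize}
  \item[$(A_k)$] There is a constant $C$ such that
    $|M_k(s)-M_k(s')|\le C(1+|s-s'|)$ for all large $n$ and all good
    $s,s'$.
  \item[$(B_k)$] For every deep sequence $s_n$ and every $j\le k$, a
    subsequence of $\ell_j(s_n+s,t)-h_j(s_n)$ converges locally
    uniformly to a function $\l s+f(t)$, with $f:S^1\to\R$ continuous.
  \end{itemize}
\end{Prop}

Both properties survive passing to a subsequence and enlarging the
marking. They are trivial for $k=0$. In the rest of this section we
assume them for some $k<m$ and prove them for $k+1$.

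Put $G=M_{k+1}-M_k$ and $h=h_{k+1}$. The function $G$ is continuous and
bounded above. By $(A_k)$, it satisfies~\eqref{eq:circles} with larger
constants. There are constants $L_1>4$ and $C_1$ such that for large $n$
\begin{equation}\label{eq:G-h}
  |G(s)-h(s)|\le C_1\qquad\text{whenever }\dist(s,\cT_n)\ge L_1.
\end{equation}
Indeed, the oscillation of $\ell_1,\ldots,\ell_k$ on circles far from
$\cT_n$ is uniformly bounded for large $n$, since otherwise some deep
sequence would contradict $(B_k)$. Now use~\eqref{eq:Phi-ell}.

\subsection{Bounding the slope}

\begin{Lem}\label{lem:max}
  Let $g(s)=G(s)-\l s$ with $\l\in\R$, and let $\tau$ be good. Suppose
  $g\le g(\tau)$ at the good points of $[\tau,\tau+L_0+1]$. Then
  $g\ge g(\tau)-C_R$ at the good points of $[\tau-R,\tau]$, where $C_R$
  is independent of $\l$ and of large $n$. The same holds with left and
  right exchanged.
\end{Lem}
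\begin{proof}
  Inequality~\eqref{eq:circles} is unaffected by subtracting a linear
  function. Apply it to $g$ with $s_2=\tau$ and a good
  $s_3\in[\tau+1,\tau+L_0+1]$. The coefficient of $g(s_1)$ is then at
  least $1/(R+L_0+1)$.
\end{proof}

\begin{Lem}\label{lem:lipschitz}
  There is $\Lambda$ such that $|G(s)-G(s')|\le\Lambda(1+|s-s'|)$ for
  all large $n$ and all good $s,s'$. In particular $(A_{k+1})$ holds.
\end{Lem}
\begin{proof}
  It is enough to consider $|s-s'|\le2L_0$. If the claim fails, then
  along a subsequence there are good $s_n,s'_n$, at distance at most
  $2L_0$, with $D_n:=G(s'_n)-G(s_n)\to+\infty$. We may suppose
  $s_n<s'_n$. In the opposite case one exchanges left and right below,
  and changes the sign of $j_n$.

  For each point of $\cT_n$ choose good numbers $c,c+1$ within distance
  $L_0$ of it. Call $G(c+1)-G(c)$ a \emph{marked slope}. There are
  boundedly many marked slopes. Let $S^+=\frac12(S-iSi)$ be the
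  complex-linear part of $S$, and fix a real $\l_*\notin\Spec S^+$.
  Choose integers $j_n$ so that $\l_n=\l_*+2\pi j_n$ lies in
  $[\sqrt{D_n},2\sqrt{D_n}]$, and its distance from the marked slopes
  tends to infinity.

  The function $g(s)=G(s)-\l_ns$ tends to $-\infty$ as $s\to+\infty$.
  Let $\tau_n$ be a point where it attains its maximum over the good
  points of $[s_n,\infty)$. Then $g(\tau_n)-g(s_n)\to\infty$, so
  $\tau_n-s_n\to\infty$ by Lemma~\ref{lem:max}. Applying that lemma on
  both sides, we see that $g-g(\tau_n)$ is bounded at the good points
  within any fixed distance of $\tau_n$. If $\tau_n$ stayed near $\cT_n$
  along a subsequence, some marked slope would be $\l_n+O(1)$. Hence
  $\tau_n$ is deep. By~\eqref{eq:G-h}, for each $R$ and all large $n$,
  \begin{equation}\label{eq:tilt}
    -C_R\le h(\tau_n+s)-h(\tau_n)-\l_ns\le2C_1,\qquad |s|\le R.
  \end{equation}

  Translate $\tau_n$ to the origin and set
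  \[
    w_n=e^{-h(\tau_n)}\,e^{-2\pi j_nz}\,v(\tau_n+s,t).
  \]
  The multiplier is holomorphic on $Z$. So $w_n$
  satisfies~\eqref{eq:model}, with the same coefficient on the right
  and with $S$ replaced by
  \[
    S_n(t)=e^{-2\pi ij_nt}S(t)e^{2\pi ij_nt}.
  \]
  These loops are symmetric and uniformly bounded. They converge weakly
  to $S^+$ by the Riemann-Lebesgue lemma.

  By~\eqref{eq:tilt}, the $m-k$ smallest norms of $w_n$ are at most
  $e^{2C_1+\l_*s}$. For $j\le k$, property $(B_k)$ gives along a
  subsequence
  \[
    \ell_j(\tau_n+s,t)\ge h_j(\tau_n+s+1)-C_R\ge h(\tau_n+s+1)-C_R,
    \qquad |s|\le R.
  \]
  By~\eqref{eq:tilt} again, the $k$ largest norms of $w_n$ are therefore
  at least $e^{\l_n-C_R}$ for $|s|\le R$, with a larger $C_R$. They tend
  to infinity locally uniformly. So the remaining $m-k$ sheets, over
  slowly growing annuli, form an approximate solution for $S^+$. Its
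  limit has largest norm $1$ on the circle $s=0$, and is bounded by
  $e^{2C_1+\l_*s}$ on all of $Z$. Proposition~\ref{prop:limit} gives
  $\l_*\in\Spec S^+$, a contradiction.
\end{proof}

Increasing $\Lambda$, we may assume by~\eqref{eq:G-h} that $h$ satisfies
the same estimate at points at distance at least $L_1$ from $\cT_n$.

\subsection{Profiles}

\begin{Lem}\label{lem:profile}
  Every deep sequence $s_n$ has a subsequence along which
  $h(s_n+s)-h(s_n)$ converges locally uniformly to a function
  $h_\infty$. This function has asymptotic slopes $\l_-\le\l_+$ at
  $-\infty$ and $+\infty$, both in $\Spec S\cap[-\Lambda,\Lambda]$. If
  $\l_-=\l_+$, then the conclusion of $(B_{k+1})$ holds along this
  subsequence.
\end{Lem}
\begin{proof}
  Pass to a subsequence along which the limits in $(B_k)$ exist, and
  each $h_j(s_n)-h(s_n)$ with $j\le k$ converges in $[0,\infty]$. Let
  this limit be infinite exactly for $j\le k'$. Consider
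  $w_n=e^{-h(s_n)}v(s_n+s,t)$. By $(B_k)$, its $k'$ largest norms tend
  to infinity locally uniformly. The others are locally bounded, by
  $(B_k)$ and the estimate for $h$. The corresponding $m-k'$ sheets form
  an approximate solution for $S$. Let $w$ be a limit. One of its
  ordered norms is the limit of $\exp(\ell_{k+1}(s_n+s,t)-h(s_n))$, and
  this one is not identically zero.

  If $k'=k$, this is the largest norm of $w$, and all claims follow from
  Corollary~\ref{cor:slopes}. If $k'<k$, the largest norm of $w$ has the
  form $e^{\l s+f(t)}$ by $(B_k)$. Then Proposition~\ref{prop:limit}
  shows that $\l\in\Spec S$ and that $w$ is pure, so the claims hold
  with $\l_-=\l_+=\l$.
\end{proof}

Call a deep sequence a \emph{corner} if the convergence in
Lemma~\ref{lem:profile} holds along it and $\l_-<\l_+$. Choose a finite
set $\cL$, disjoint from $\Spec S$, which contains a number between any
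two points of $\Spec S\cap[-\Lambda,\Lambda]$.

\begin{Lem}\label{lem:quasi}
  There are constants $L\ge L_1$ and $C_2$ such that the following holds
  for large $n$. Let $\l\in\cL$ and $g(s)=h(s)-\l s$. If $s_1<s_2<s_3$
  lie in one component of $\{s:\dist(s,\cT_n)\ge2L\}$, then
  \begin{equation}\label{eq:quasi}
    g(s_2)\le\max(g(s_1),g(s_3))+C_2.
  \end{equation}
\end{Lem}
\begin{proof}
  We claim that for some $L$ and all large $n$, no point $s$ with
  $\dist(s,\cT_n)\ge2L$ maximizes $g$ on $[s-L,s+L]$. Otherwise we
  obtain a deep sequence with $h_\infty(s)\le\l s$ on $\R$. Then
  $\l_+\le\l\le\l_-$, so $\l\in\Spec S$ by Lemma~\ref{lem:profile}. This
  is a contradiction.

  The maximum of $g$ on $[s_1,s_3]$ is thus attained within distance $L$
  of an endpoint, and the estimate for $h$ gives~\eqref{eq:quasi}.
\end{proof}

\subsection{Marking the corners}

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
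  It remains to arrange $(B_{k+1})$. Consider a family of corners,
  defined along a common subsequence, whose mutual distances tend to
  infinity. We claim that it has at most
  $(1+\sup_n\#\cT_n)\cdot\#\cL$ members.

  Otherwise, after passing to a subsequence, two of them $s_n<s'_n$ have
  no point of $\cT_n$ between them, and one number $\l\in\cL$ lies
  strictly between $\l_-$ and $\l_+$ for both. For both corners,
  $h_\infty(s)-\l s\to+\infty$ as $s\to\pm\infty$. So with
  $g(s)=h(s)-\l s$, there is $R$ such that for large $n$
  \[
    g(s_n+R)>g(s_n)+C_2,\qquad g(s'_n-R)>g(s'_n)+C_2.
  \]
  One of these contradicts~\eqref{eq:quasi} on $[s_n,s'_n]$, which
  proves the claim.

  Take such a family of the largest possible size, pass to its
  subsequence, and add its members to $\cT_n$. By maximality, no corner
  is deep for the new marking. Now $(B_{k+1})$ follows from
  Lemma~\ref{lem:profile}.
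\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose that there are simple multisections $u_n$ of degree $d$ and
  energy at most $E$ with $b(u_n)+2\delta(u_n)\ge n$. Apply
  Proposition~\ref{prop:induction} with $k=m$.

  There is $R$ such that, for large $n$, every zero of $v$ lies over a
  circle at distance at most $R$ from $\cT_n$. Otherwise there would be
  a deep sequence of circles on each of which $\ell_m$ takes the value
  $-\infty$, contrary to $(B_m)$.

  For $\tau\in\cT_n$ choose good $s_1<s_2<s_3$ at bounded distance from
  $\tau$, such that $[s_1+1,s_3-1]$ contains $s_2$ and
  $[\tau-R,\tau+R]$. By $(A_m)$ and Proposition~\ref{prop:circles}, the
  number of zeros over this interval is bounded independently of $n$.
  Since $\#\cT_n$ is bounded, so is the total number of zeros. This
  contradicts Lemma~\ref{lem:zeros}.
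\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
  Write $x$ for the $W$-component of $u$, and $I=\int_\Sigma|dx|^2$ for
  its Dirichlet integral. Locally
  $\partial_tx=J_z(x)\partial_sx+\xi(z,x)$, where $J_z$ is the structure
  on the fiber, and $\xi$ is bounded and vanishes over the ends. Since
  $\omega$ tames $J_z$, we get $I\le C(1+|E(u)|)$.

  Let $\cO\subset B$ be the open set over which the $d$ values of $x$
  are at mutual distance greater than $r/2$. It contains $\partial B$.
  Choose $r_0$ so small that these values are at distance greater than
  $r_0$ in the fiber metrics. Every component of $\Pi$ meets the
  preimage of $\partial B$, where $v\ne0$. By Lemma~\ref{lem:dbar} and
  the Carleman similarity principle \cite[\S2.3]{ms}, the zeros of $v$
  are isolated. So Proposition~\ref{prop:subharmonic} applies.

  Consider a segment $\{s\}\times[0,1]$ in an end of $B$ which avoids
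  the branch values. If $\int\sum|\partial_tx_j|^2dt<r^2/16$ along it,
  then each sheet moves by less than $r/4$, so the segment lies in
  $\cO$. The remaining values of $s$ have total measure at most
  $16I/r^2$. Hence
  \[
    \int_{B\setminus\cO}a^2\le C(1+I).
  \]

  Cut the ends along arbitrarily distant segments lying in $\cO$, to
  obtain a compact surface $B'$. The measure
  $\Delta\Phi_m-\Div\Theta_m=\mu_m-Ca^2$ vanishes on $\cO$. Its integral
  over $B'$ is zero, because $\Phi_m$ and $\Theta_m$ vanish near
  $\partial B'$. Therefore
  \[
    2\pi\,\#\{\text{zeros of $v$ over }B'\}\le\mu_m(B'\setminus\cO)
    =C\int_{B'\setminus\cO}a^2\le C(1+I).
  \]
  Let $B'$ exhaust $B$ and apply Lemma~\ref{lem:zeros}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hf}]
  A curve of finite energy has arbitrarily distant slices
  $\{s\}\times[0,1]$, at both ends, along which the lengths of its
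  sheets tend to zero. Apply the maximum principle and Stokes' theorem
  between such slices. It follows that the curve lies in a fixed compact
  subset of $W$, and that its energy is bounded in terms of the
  primitives of the Liouville form on the Lagrangians. The boundary
  values are uniformly separated, since each tuple consists of disjoint
  compact sets. Theorem~\ref{thm:boundary} bounds $b(u)$, and
  $\chi(\Sigma)=d-b(u)$.
\end{proof}

\section{Concluding remarks}
\label{sec:concluding}

\subsection{Effectivity}

The proof of Theorem~\ref{thm:boundary} is direct, and its constant can
be traced through the estimates of~\S\ref{sec:potentials}. The proof of
Theorem~\ref{thm:main} uses compactness and gives no explicit constant.
We do not know whether the bound there can be taken linear in the
energy.

\subsection{Families of periodic orbits}

We have not assumed that the periodic points are nondegenerate, and no
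rate of convergence along the necks is used. We do need them to be
isolated, so that a single loop $S$ governs all necks. If a curve can
drift along a family of orbits then the spectrum varies with $s$, and
our count of the corners does not apply.

\subsection{Generalization to other symplectizations}

It is natural to expect an analog of Theorem~\ref{thm:main} for
nondegenerate Reeb flows, with the Hofer energy in place of $d$ and $E$.
The linear theory of~\S\ref{sec:linear} makes sense in that setting.
What is missing is the holomorphic projection to a cylinder, which we
use to order the distances between sheets and to obtain the potentials
$\Phi_k$. That case remains open.

\end{document}
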